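\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb}

\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{myexample}[theorem]{Example}
\newtheorem{myquestion}[theorem]{Question}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Machine}{\mathcal{M}}
\newcommand{\Str}{\{0,1\}^*}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Arithmetic Determines Complexity: \\ A Main Theorem for Function Spaces \\ in the Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Main Theorem for Function Spaces in the Oracle Model}
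\institute{}

\begin{document}
\maketitle

\begin{abstract}
The cost of computing with functions depends on how they are encoded.
For encodings as streams, the quantitative admissibility of
[Kawamura, Lim, Selivanova, Ziegler'18] removes this ambiguity.
Function spaces, however, must be encoded as oracles, and there metric
conditions leave the meaning of `polynomial time' wide open.
We prove that \emph{algebraic} conditions determine it.
Call a problem \emph{feasible} if it is solvable in second-order polynomial
time relative to some oracle, and consider arbitrary metrically admissible
representations.
\par
(a) On $\calC^s([0;1]^d)$, and on the Sobolev spaces $W^{s,p}$ with $sp>d$,
all representations with feasible addition, multiplication and evaluation have
\emph{the same} feasible functionals and stable search problems,
namely those solvable from polynomially many samples.
(b) On $L^p$, and on $W^{s,p}$ with $sp<d$, \emph{no} representation makes
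addition, multiplication and even one non-constant functional feasible.
(c) On any Banach space with a basis, feasible addition alone forces every
feasible functional to be computable from polynomially many adaptive
\emph{linear} measurements.
\par
The two kinds of information that Information-Based Complexity postulates are
thus consequences of arithmetic in the bit model.
The proofs turn an algorithm on an unknown encoding into a communication
protocol, and the protocol into a query algorithm.
\end{abstract}

\setcounter{tocdepth}{2}
\begin{center}\small
\begin{minipage}[c]{0.98\textwidth}
\tableofcontents
\end{minipage}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, Background, and Summary of Results}

Describing a Lipschitz function up to error $2^{-n}$ takes exponentially many
bits. An algorithm running in time polynomial in $n$ can inspect only a few of
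them, so much depends on what the individual bits mean. For instance:
\begin{itemize}
\item
Encode $f\in\calC[0;1]$ by its approximate values at dyadic points.
Sums and products are then easy to compute, while integral and maximum take
exponential time.
\item
Include also the integrals of $f$ over dyadic intervals. Now integration is
easy and addition remains so, but multiplication has become hard.
\item
Include the maximum of $f$. This makes maximization easy and addition hard.
\item
For $f\in L^2$ one may list local averages or Fourier coefficients.
The two choices favour different operators \cite{BSZ26}, and neither supports
multiplication.
\end{itemize}
Are these trade-offs accidents of the encodings tried so far?
Or is there a notion of polynomial time that belongs to the space itself?

Kawamura, Lim, Selivanova and Ziegler \cite[\S1]{KLSZ18} ask how the spaces
occurring in the theory of partial differential equations should be encoded.
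They develop a criterion for encodings as \emph{streams}, and leave open how
their theory extends to \emph{oracle} arguments
\cite[\S5, Item~g) of the Question]{KLSZ18}.
For function spaces the latter is the decisive case, since with streams even
evaluation takes exponential time. The present work gives a criterion for the
oracle model, proves that it determines the polynomial-time functionals, and
shows that below the Sobolev embedding threshold no encoding supports
both arithmetic and a non-trivial functional.

\subsection{Computing with Oracle Arguments}

We use the framework of Kawamura and Cook \cite{KC12}.

\begin{definition}\label{d:Model}
\begin{enumerate}
\item[a)]
A \emph{name} is a map $\varphi:\Str\to\Str$ such that $|u|\leq|v|$ implies
$|\varphi(u)|\leq|\varphi(v)|$. Its \emph{size} is
$|\varphi|:n\mapsto|\varphi(0^n)|$.
A \emph{representation} of a set $X$ is a partial surjection $\Xi$ from names
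onto $X$.
\item[b)]
A \emph{second-order polynomial} $P(\ell,n)$ is a term built from $n$ and
positive integers by addition, multiplication and application of
$\ell:\IN\to\IN$.
\item[c)]
Our machines receive a string, have oracle access to a fixed number of names,
and may consult one further \emph{fixed} oracle. A machine is \emph{feasible}
if on valid arguments it stops within $P(\ell,n)$ steps, where $n$ is the length
of the string and $\ell$ the sum of the sizes of the names.
A mapping between represented spaces is feasible if some feasible machine,
given any names of the arguments, computes a name of the value.
\item[d)]
A \emph{problem} $R$ on $X$ assigns to all $f\in X$, $u\in\Str$, $n\in\IN$ a
non-empty set $R(f,u,n)\subseteq\Str$. It is \emph{$\Xi$-feasible} if some
feasible machine, given any $\Xi$-name of $f$ and $(u,1^n)$, returns an element
of $R(f,u,n)$.
A \emph{functional} $F:X\times\Str\to\IR$ is identified with the problem of
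returning a dyadic number within $2^{-n}$ of $F(f,u)$.
\end{enumerate}
\end{definition}
Feasible mappings are closed under composition \cite{KC12}.
The parameter $u$ accommodates operators: it may encode a point at which the
solution of a differential equation with data $f$ is requested.
The fixed oracle plays the same role as in the Main Theorems of
\cite{KW85,KLSZ18}. It discounts the cost of processing information and retains
the cost of obtaining it. Our lower bounds therefore need no
complexity-theoretic hypothesis.

\subsection{Summary of Contribution}

We call a representation \emph{metrically admissible} if, up to second-order
polynomials, sizes of names match the regularity of their values and closeness
of names matches closeness of values (Definition~\ref{d:Admissible}).
Nothing else is assumed about what a name contains.
Among such representations we prove the following.
\begin{enumerate}
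\item[a)]
\emph{Uniqueness} (Theorem~\ref{t:Main}).
Consider $\calC^s([0;1]^d)$, or $W^{s,p}([0;1]^d)$ with $sp>d$.
Every representation with feasible addition, multiplication and evaluation has
exactly the same feasible functionals as the representation by samples.
The same holds for all search problems that are stable under small
perturbations, such as finding approximate zeros or fixed points.
\item[b)]
\emph{Impossibility} (Theorem~\ref{t:Subcritical}).
Consider $W^{s,p}([0;1]^d)$ with $sp<d$, for example $L^p$, or $H^1$ in three
dimensions. If addition and multiplication by $\calC^s$ coefficients are
feasible, then every feasible functional is constant.
\item[c)]
\emph{Linearity} (Theorem~\ref{t:Linear}).
Consider any of these spaces, or any Banach space with a Schauder basis.
To every representation with feasible addition there is one which merely lists
values of linear functionals and which has at least the same feasible
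functionals.
\end{enumerate}
Information-Based Complexity \cite{TWW88} starts from the premise that
algorithms access a function either through point values or through linear
functionals. Items~a) and c) derive these two premises in the bit model, up to
polynomials. Consequently a superpolynomial lower bound obtained by an adversary
argument against samples holds for \emph{every} encoding that supports
arithmetic; see Corollary~\ref{c:Lower}.

\subsection{Related Work, Ideas and Methods}

Admissibility \cite{KW85} makes relativized computability independent of the
representation. Its quantitative refinement \cite{KLSZ18,LZ25} does the same for
moduli of continuity of realizers. On streams a modulus amounts to a relativized
time bound. On oracles it bounds only the \emph{length} of the queries and not
their \emph{number}, which leaves an exponential gap \cite[\S5.1]{KLSZ18}.

In the oracle model, samples are known to form the weakest representation of
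$\calC[0;1]$ with polynomial-time evaluation \cite{KC12}. This transfers upper
bounds to other encodings, but no lower bounds.
Kawamura and Pauly \cite{KP14} found the direct polynomial-time analogue of
admissibility unsuitable as a criterion, and Steinberg \cite{Ste17}, when
constructing representations of $L^p$ and Sobolev spaces, points out that a
criterion is missing. Particular encodings are studied and compared in
\cite{SS17,KN21,BSZ26}, and the query complexity of norms with respect to
samples in \cite{FGH14}. The closest precursor valid for all encodings is the
lower bound on the cost of one specific function, the metric, in terms of
entropy \cite{KSZ16,SS17}.

The idea that operations can pin down an encoding comes from computability
theory: see Pour-El and Richards \cite{PR89} for Banach spaces and Hertling
\cite{Her99} for the reals. A counterpart in complexity theory is contemplated
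in \cite[\S5.3]{KMRZ12}. Our formulation compares the problems that
representations make feasible, rather than translating names.

Our method is to write the argument $f$ as a fixed arithmetic term in auxiliary
functions, and to hand the names of these to different players.
An algorithm for $f$ becomes a communication protocol, in which the encoding no
longer appears. A \emph{lifting} theorem in the tradition of \cite{RM99,GPW18}
then converts the protocol into a query algorithm.
The difficulty is that the term must have \emph{constant} size, because
feasibility survives only boundedly many compositions.
Two lifting results take care of this.
\begin{itemize}
\item
Theorem~\ref{t:Lift} treats arbitrary search problems about a sum of ten vectors
over a large prime field. For total Boolean functions over $\IF_2$ such results
are due to Yao \cite{Yao15} (four players) and to Hatami, Hosseini and Lovett
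\cite{HHL18} (two players); with two players they fail for partial functions
\cite{PS23}. We use the theorem of Kelley and Meka \cite{KM23} and let two teams
of players restore each other's pseudorandomness.
The stifling technique of \cite{CMSS23} (see also \cite{BK23}) then turns linear
queries into samples.
\item
Without multiplication there is no reduction modulo a prime, and we must work in
$\IR^N$. We follow the route through certificates of \cite{Yao15,ZS10}.
It requires a real Bogolyubov lemma, proved by the method of
\cite{CS10,San12,Cha02}, whose radius does not depend on the density
(Lemma~\ref{l:Bogolyubov}), and a determinant argument in place of counting
dimensions (Lemma~\ref{l:Certificates}).
A result of similar spirit for streaming algorithms is \cite{LNW14}.
\end{itemize}

\subsection{Overview}

Section~\ref{s:Admissible} defines the classes of representations and gives
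examples. Section~\ref{s:Lifting} contains the two lifting arguments and does
not mention representations. Section~\ref{s:Main} states and proves the main
results. Section~\ref{s:Conclusion} lists the cases that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intuition and Definition of Arithmetic Admissibility}
\label{s:Admissible}

Running time is measured against the size of names, so padding all names would
make hard problems look easy. To exclude this we need an intrinsic measure of
the size of a point. Approximation theory provides one.

\begin{definition}\label{d:Graded}
\begin{enumerate}
\item[a)]
A \emph{graded space} is a real Banach space $E$ with subspaces
$E_0\subseteq E_1\subseteq\ldots$ of dimensions $1\leq N_m\leq2^{\poly(m)}$
whose union is dense, and with linear projections $\Pi_m$ onto $E_m$ such that
$K:=\sup_m\|\Pi_m\|<\infty$.
\item[b)]
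A non-decreasing $\mu:\IN\to\IN$ is a \emph{rate} of $f\in E$ if
$\|f\|\leq2^{\mu(0)}$ and $\dist(f,E_{\mu(n)})\leq2^{-n}$ for all $n$.
\item[c)]
A problem $R$ on $E$ is \emph{stable} if there is a second-order polynomial $P$
such that $R(g,u,n+1)\subseteq R(f,u,n)$ whenever $f$ and $g$ have rate $\mu$
and $\|f-g\|\leq2^{-P(\mu,|u|+n)}$.
\end{enumerate}
\end{definition}
The elements of rate $\mu$ form a compact set, and these sets exhaust $E$.
A space with a Schauder basis is graded by the spans of the first $2^m$ basis
vectors.

\begin{observation}\label{o:Rate}
Fix $C_0\in\IN$ with $2^{C_0}\geq3+K$ and put $\mu^+(n):=\mu(n+C_0)+n+C_0$.
\begin{enumerate}
\item[a)]
Every $g\in E_m$ with $\|g\|\leq2^k$ has the constant rate $m+k$.
\item[b)]
Let $f$ have rate $\mu$ and let $g\in E_m$ satisfy $\|g-\Pi_mf\|\leq2^{-m}$.
Then $g$ has rate $\mu^+$, and $\|f-g\|\leq2^{-n}$ provided that $m\geq\mu^+(n)$.
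\end{enumerate}
\end{observation}

Now let $\Omega=[0;1]^d$, $s\in\IN$ and $1\leq p<\infty$.
By a \emph{function space} we mean $\calC^s(\Omega)$ or $W^{s,p}(\Omega)$.
We call $\calC^s$, and $W^{s,p}$ with $sp>d$, \emph{supercritical}.
These spaces embed into $\calC(\Omega)$, and multiplication is a bounded
bilinear map on them \cite[Chapter~4]{AF03}.
We call $W^{s,p}$ with $sp<d$ \emph{subcritical}.
All function spaces are graded by splines: $E_m\subseteq\calC^s(\Omega)$ is
spanned by the tensor-product B-splines $B_i$ of coordinate degree $s+1$ on the
grid of width $2^{-m}$, where $i\in I_m:=\{-s-1,\ldots,2^m-1\}^d$.

\begin{fact}\label{f:Splines}
With constants $C$ independent of $m$, the following holds.
\begin{enumerate}
\item[a)]
The $B_i$ are non-negative and sum to $1$ on $\Omega$. Each $B_i$ vanishes
outside the open cube $2^{-m}\big(i+(0;s+2)^d\big)$.
\item[b)]
For $g=\sum_iy_iB_i$ we have $\max_i|y_i|\leq C\|g\|_\infty$, and
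$\|g\|_{W^{t,\infty}}\leq C2^{tm}\max_i|y_i|$ for $t\leq s+1$.
\item[c)]
In the norm of $E$ we have $\dist(g,E_m)\leq C2^{-m}\|g\|_{W^{s+1,\infty}}$.
\item[d)]
There are uniformly bounded projections $\Pi_mf=\sum_i\pi_{m,i}(f)B_i$.
In the supercritical case each $\pi_{m,i}(f)$ can be taken as a combination,
with bounded coefficients, of boundedly many values of $f$ at dyadic points with
$\calO(m+1)$ bits.
\end{enumerate}
\end{fact}
This is standard spline theory \cite[Chapter~12]{Sch07}.
For d), choose a grid cell of $\Omega$ in the support of $B_i$, replace $f$
there by its orthogonal projection onto the polynomials of coordinate degree
$s+1$, and let $\pi_{m,i}(f)$ be the coefficient of $B_i$ in this polynomial.
In the supercritical case interpolate instead of projecting.
Uniform boundedness follows from the Bramble--Hilbert Lemma
\cite[Chapter~4]{BrS08}.

\begin{definition}\label{d:Admissible}
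Let $\Xi$ be a representation of a graded space $E$.
\begin{enumerate}
\item[a)]
$\Xi$ is \emph{metrically admissible} if some second-order polynomial $P$
satisfies:
\begin{enumerate}
\item[i)]
Names of size $\leq\ell$ denote elements of rate $P(\ell,\cdot)$.
If two of them agree on all strings of length $\leq P(\ell,n)$, their values
have distance $\leq2^{-n}$.
\item[ii)]
Any $f,g$ of rate $\mu$ with $\|f-g\|\leq2^{-P(\mu,n)}$ have names of size
$\leq P(\mu,\cdot)$ that agree on all strings of length $\leq n$.
\end{enumerate}
\item[b)]
$\Xi$ is \emph{additive} if it is metrically admissible and
$(f,g)\mapsto f+g$ is feasible.
\item[c)]
For a function space $E$, we call $\Xi$ \emph{arithmetic} if it is additive and
$(g,f)\mapsto gf$ is feasible on
$\{g\in\calC^s:\|g\|_{\calC^s}\leq1\}\times E$.
Here $f$ and $gf$ are given by $\Xi$, and $g$ is given either by $\Xi$ or by some
metrically admissible representation of $\calC^s$.
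\item[d)]
For supercritical $E$, we call $\Xi$ \emph{arithmetically admissible} if it is
arithmetic and the functional $(f,u)\mapsto f(u)$ of evaluation at dyadic points
is feasible.
\end{enumerate}
\end{definition}
Conditions (i) and (ii) are second-order versions of two properties of the
standard representations in \cite[\S3]{KLSZ18}: close names have close values,
and close values have close names. Taking $f=g$ in (ii) gives each element of
rate $\mu$ a name of size $\leq P(\mu,\cdot)$, which we call a \emph{short} name.
Item~c) asks only for multiplication by bounded smooth coefficients, so that it
makes sense in spaces which are not algebras.

\begin{lemma}\label{l:Modulus}
Let $\Xi$ be metrically admissible and $F$ a $\Xi$-feasible functional.
There is a second-order polynomial $Q$ such that $|F(f,u)-F(g,u)|\leq2^{-n}$
whenever $f,g$ have rate $\mu$ and $\|f-g\|\leq2^{-Q(\mu,|u|+n)}$.
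In particular $F$ is stable, and continuous in $f$.
\end{lemma}

\subsection{Examples}

\begin{definition}\label{d:Measurement}
A \emph{measurement system} on a graded space is a family
$\Lambda=(\lambda_v)_{v\in\Str}$ of linear functionals such that
\[ \|\lambda_v\|\leq2^{\poly(|v|)}\quad\text{and}\quad
\|\Pi_mf\|\leq2^{\poly(m)}\cdot\max\big\{|\lambda_v(f)|:|v|\leq\poly(m)\big\}\enspace. \]
A $\Delta_\Lambda$-name of $f$ is a name $\varphi$ such that $|\varphi|$ is a
rate of $f$ and each $\varphi(\langle v,1^k\rangle)$ encodes, with padding, a
dyadic number within $2^{-k}$ of $\lambda_v(f)$.
\end{definition}

\begin{myexample}\label{x:Standard}
\begin{enumerate}
\item[a)]
Every $\Delta_\Lambda$ is additive.
\item[b)]
On a supercritical space the evaluations at dyadic points form a measurement
system. The resulting \emph{sampling representation} $\Delta$ is arithmetically
admissible, and even makes multiplication feasible on all of $E\times E$.
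\item[c)]
Let $F:E\to\IR$ be any Lipschitz map. Appending approximations of $F(f)$ to the
$\Delta_\Lambda$-names of $f$ yields a metrically admissible representation
under which $F$ is feasible.
\end{enumerate}
\end{myexample}
On $\calC[0;1]$ a rate amounts to a norm bound and a modulus of continuity, so
$\Delta$ is the standard representation of \cite{KC12} up to polynomial-time
translation. Item~c) shows that metric admissibility alone excludes no Lipschitz
functional from being feasible.

\subsection{Proofs}

\begin{proof}[Observation~\ref{o:Rate}]
Item a) is clear. For b) note $\|g\|\leq K2^{\mu(0)}+1\leq2^{\mu^+(0)}$ and
$\|f-\Pi_mf\|\leq(1+K)\dist(f,E_m)$.
If $m\geq\mu^+(n)$, this gives $\|f-g\|\leq(2+K)2^{-n-C_0}$ and hence
$\dist(g,E_{\mu^+(n)})\leq(3+K)2^{-n-C_0}\leq2^{-n}$.
Otherwise $g\in E_{\mu^+(n)}$.
\qed\end{proof}

\begin{proof}[Lemma~\ref{l:Modulus}]
On names of size $\leq P(\mu,\cdot)$ and input $(u,1^{n+1})$, the machine stops
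within a number $t$ of steps which is second-order polynomial in $\mu$ and
$|u|+n$. If $\|f-g\|\leq2^{-P(\mu,t)}$, it cannot distinguish the names provided
by (ii), and its output approximates both values within $2^{-n-1}$.
Continuity follows because the members of a convergent sequence share a rate.
\qed\end{proof}

\begin{proof}[Example~\ref{x:Standard}]
\begin{enumerate}
\item[a)]
Let $f,g$ have names of size $\leq\ell$ and put $m:=\ell(n+C_0+2)$.
Then $\|f-g\|\leq\|\Pi_m(f-g)\|+2^{-n-1}$. The first summand is at most
$2^{-n-1}$ once the names agree up to length $\poly(m+n)$. This proves (i).

For (ii), let the name of $f$ approximate $\lambda_v(f)$ within $2^{-k-1}$, and
pad the answers to queries of length $j$ to length $\mu(j)+\poly(\mu(0)+j)$.
If $\|f-g\|\leq2^{-\poly(n)}$, its answers to queries of length $\leq n$ are also
correct for $g$, and extend to a name of $g$ of the same size.

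Finally, if $f$ and $g$ have rates $\mu$ and $\nu$, then $f+g$ has rate
$n\mapsto\mu(n+1)+\nu(n+1)+1$. So it suffices to add the measurements and to pad.
\item[b)]
The first claim follows from Fact~\ref{f:Splines}b+d).
Samples of $fg$ are products of samples, so only a rate of $fg$ has to be found.
Let $f,g$ have rate $\mu$, and choose $f',g'\in E_m$ within $2^{-k}$ of them,
where $k=n+\mu(0)+\calO(1)$ and $m=\mu(k)$. Then $\|fg-f'g'\|\leq2^{-n-1}$.
By Fact~\ref{f:Splines}b), $\|f'g'\|_{W^{s+1,\infty}}\leq2^{\calO(m+k)}$.
By Fact~\ref{f:Splines}c), $f'g'$ is within $2^{-n-1}$ of $E_{\calO(m+k)}$.
\item[c)]
The proof of (ii) in a) uses only Lipschitz bounds, and (i) is unaffected.
\qed\end{enumerate}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Protocols to Queries}
\label{s:Lifting}

In a \emph{protocol}, players with private inputs write bits on a common board.
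The content of the board determines who writes next, and the bit is a function
of the board and of that player's input. The final content is the
\emph{transcript}, and its maximal length is the \emph{cost}.
A \emph{linear decision tree} on $\IF_q^N$ adaptively queries values of
$\IF_q$-linear forms. Throughout this section all implied constants are
absolute; in particular they depend neither on $q$ nor on $N$.

\subsection{Sums over Finite Fields}

\begin{theorem}\label{t:Lift}
Let $q$ be prime, and consider a protocol of cost $c\geq1$ for ten players with
inputs in $\IF_q^N$. There is a linear decision tree of depth $\calO(c^9)$ which,
on every $w\in\IF_q^N$, returns the transcript of some input
$(w^1,\ldots,w^{10})$ with $w^1+\cdots+w^{10}=w$.
\end{theorem}
For a subset $A$ of density $\alpha$ in a finite vector space $V$, write
$\varrho_A:=1_A/\alpha$. Convolutions and norms on $V$ refer to the uniform
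probability measure. Call $A$ \emph{$r$-spread} if its density on every affine
subspace of codimension $\leq r$ is less than $(1+\frac1{400})\alpha$.
We use the following combination of Theorems~2.8 and~2.11 of Kelley and Meka
\cite{KM23}, taken with $\varepsilon=1/100$; see also \cite{BS23}.

\begin{fact}\label{f:KM}
There is an absolute constant $C_1$ such that, for every even $D\geq2$, any two
$C_1D^8$-spread sets $A,B\subseteq V$ of density at least $2^{-D}$ satisfy
$\|\varrho_A*\varrho_B-1\|_D\leq1/50$.
\end{fact}
For five such sets with densities $\alpha_j$, write $\varrho_j:=\varrho_{A_j}$.
Then
\[ \varrho_1*\cdots*\varrho_5-1\;=\;
(\varrho_1*\varrho_2-1)*(\varrho_3*\varrho_4-1)*\varrho_5\enspace. \]
By the inequalities of Young and H\"older, this is bounded everywhere by
\[ \|\varrho_1*\varrho_2-1\|_1\cdot\|\varrho_3*\varrho_4-1\|_D\cdot
\|\varrho_5\|_{D/(D-1)}\;\leq\;\tfrac1{50}\cdot\tfrac1{50}\cdot2\enspace. \]
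Hence independent uniform $a_1,\ldots,a_5\in V$ satisfy, for \emph{every} $y\in V$,
\begin{equation}\label{e:Mixing}
\Pr\Big[\,\forall j:a_j\in A_j\;\Big|\;\sum\nolimits_ja_j=y\,\Big]
\;\geq\;\big(1-\tfrac1{1250}\big)\prod\nolimits_j\alpha_j\enspace.
\end{equation}
The same holds if each $A_j$ lies in its own coset of $V$.
It is essential that the loss $1/1250$ is smaller than the gain $1/400$ offered
by a set which is not spread.

\begin{proof}[Theorem~\ref{t:Lift}]
Let $D\in\{c,c+1\}$ be even and $r:=C_1D^8$. The decision tree maintains a partial
transcript, a subspace $V$, and non-empty sets $A_j\subseteq t_j+V$ for
$j=1,\ldots,10$. Put $\alpha_j:=|A_j|/|V|$ and $\alpha:=\prod_j\alpha_j$.
Divide the players into two \emph{teams} of five, and call a team spread if the
set of each member is $r$-spread within its coset. The invariants are:
\begin{enumerate}
\item[i)] All inputs in $A_1\times\cdots\times A_{10}$ produce the partial transcript.
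\item[ii)] $w\in t_1+\cdots+t_{10}+V$.
\item[iii)] At least one team is spread.
\item[iv)] $\alpha\geq2^{-b}$, where $b\leq D$ is the length of the partial transcript.
\end{enumerate}
They hold initially with $V=A_j=\IF_q^N$. By (iv), Equation~(\ref{e:Mixing})
applies to every spread team. Until the transcript is complete, perform one of
the following steps.

\smallskip\noindent\emph{Both teams are spread.}
Split the set of the next player according to the bit that this player would
write. Keep the larger part and append its bit. At worst this halves $\alpha$,
and the other team stays spread.

\smallskip\noindent\emph{Team $S$ is not spread, and team $S'$ is.}
Let $V_0:=V$. As long as the set of some $j\in S$ is not spread, make the
following \emph{pass}. Choose a coset of a subspace $V'\subseteq V$ of
codimension $\leq r$ on which $A_j$ has density at least
$(1+\frac1{400})\alpha_j$, and restrict $A_j$ to it. Restrict the set of each
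other member of $S$ to a coset of $V'$ on which it is densest. Update the $t_j$
for $j\in S$, and replace $V$ by $V'$.
Each pass multiplies $\prod_{j\in S}\alpha_j$ by at least $1+\frac1{400}$.
So after some number $k\geq1$ of passes, $S$ is spread.

Now query $w$ modulo $V$. Since $w$ is known modulo $V_0$, this takes at most $kr$
queries. It determines the coset $Y:=w-\sum_{j\in S}t_j+V$, which lies in
$\sum_{j\in S'}t_j+V_0$.
Draw $a_j\in t_j+V_0$ for $j\in S'$ uniformly subject to $\sum_ja_j\in Y$.
Averaging (\ref{e:Mixing}) over $y\in Y$ shows that all $a_j$ lie in their sets
$A_j$ with probability at least $1-\frac1{1250}$ times the product of the old
densities of $S'$. Given their cosets modulo $V$, the $a_j$ are independent and
uniform. Hence there are cosets of $V$, with sum $Y$, on which the product of the
densities of the $A_j$ is at least that large. Restrict the sets of $S'$ to these
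cosets, and update their $t_j$. This restores (ii), the team $S$ is spread, and
$\alpha$ has grown by a factor of at least
\[ \big(1+\tfrac1{400}\big)^k\big(1-\tfrac1{1250}\big)\;\geq\;1.001^k\enspace. \]

Since $\alpha\leq1$ is halved at most $c$ times, there are $\calO(c)$ passes in
total and thus $\calO(cr)=\calO(c^9)$ queries. When the transcript is complete,
take a spread team and choose arbitrary $w^j\in A_j$ for the other one.
By (ii) and (\ref{e:Mixing}), the spread team has inputs in its sets that bring the
sum to $w$. By (i), this input produces the transcript.
\qed\end{proof}

Next we pass from linear forms to single coordinates. For a prime $q\geq5$ and
$a\in\IF_q$ write $\sigma(a):=\sin(2\pi a/q)$, and put
\[ \Gamma(a_1,a_2,a_3,a_4):=\sigma(a_1)\sigma(a_2)+\sigma(a_3)\sigma(a_4),\qquad
Z_q:=\{\sigma(a)\sigma(b):a,b\in\IF_q\}\enspace. \]
Since some $\sigma(b)$ exceeds $1/2$, every point of $[-\frac12;\frac12]$ is within
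$\pi/q$ of $Z_q$. The following is the stifling argument of \cite{CMSS23},
adapted to $\Gamma$.

\begin{lemma}\label{l:Stifling}
Let $I$ be finite and $T$ a linear decision tree of depth $D$ on $(\IF_q^4)^I$.
There is a decision tree which reads at most $D$ coordinates of $z\in Z_q^I$ and
returns a leaf of $T$ that is reached by some $w$ with $\Gamma(w_i)=z_i$ for all
$i\in I$.
\end{lemma}
\begin{proof}
Walk down $T$, and let $J$ be the set of coordinates read so far.
We maintain an affine map expressing the blocks $(w_i)_{i\in J}$ in terms of the
\emph{free} blocks $(w_i)_{i\notin J}$. For all values of the free blocks, the
resulting $w$ shall reach the current node and satisfy $\Gamma(w_i)=z_i$ for
$i\in J$.

After substitution, the next query of $T$ is an affine function of the free
blocks. If it is constant, follow the corresponding edge. Otherwise it depends on
some entry of a free block $w_i$; by symmetry, say on $w_{i,1}$.
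Read $z_i=\sigma(a)\sigma(b)$ and set $(w_{i,2},w_{i,3},w_{i,4}):=(0,a,b)$.
Then $\Gamma(w_i)=z_i$ whatever $w_{i,1}$ is. Express $w_{i,1}$ in terms of the
remaining free blocks so that the query evaluates to $0$. Follow that edge and
add $i$ to $J$.

At a leaf, any values of the free blocks with $\Gamma(w_i)=z_i$ yield the
required $w$.
\qed\end{proof}

\subsection{Sums of Real Vectors}

Here $|\cdot|$ is the Euclidean norm on $\IR^N$, and $P_U$ is the orthogonal
projection onto a subspace $U$.

\begin{lemma}\label{l:Bogolyubov}
Let $c\geq1$ be an integer. Let $A\subseteq[-2N^3;2N^3]^N$ and
$B\subseteq[-2N^2;2N^2]^N$ be compact sets, each occupying at least a fraction
$2^{-c}$ of its cube. Then there is a subspace $U$ of dimension $\calO(c^4)$ such
that $A+B-A-B$ contains every $v\perp U$ with $|v|\leq1/10$.
\end{lemma}
The radius $1/10$ must not shrink exponentially in $c$. In our application $c$
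may exceed the logarithm of the side lengths, so enlarging the cubes could not
compensate for such a loss.

\begin{proof}
Put $S:=A+B$, $r:=c+2$, $k:=c+3$ and $\delta:=1/(40k)$.
The set $S$ lies in the cube of $A$ dilated by $1+1/N$, so $\vol S\leq2^r\vol A$.
With uniform $a\in A$ and $b\in B$ define
\[ g(y):=\Pr[y+b\in S],\qquad h(y):=\IE\,g(y+a)\enspace. \]
Then $0\leq h\leq1=h(0)$, and $h(v)>0$ implies $v\in A+B-A-B$.

\smallskip\noindent\emph{Step 1: Almost-periods of $h$.}
For $\bar b\in(\IR^N)^L$ let $g_{\bar b}(y):=\frac1L\sum_{i\leq L}1_S(y+b_i)$.
Choose $\bar b\in B^L$ uniformly. The Marcinkiewicz--Zygmund inequality,
integrated over $y$, gives
\[ \IE\|g_{\bar b}-g\|_r^r\;\leq\;\big(\calO(r)/L\big)^{r/2}\cdot2^r\vol S\enspace. \]
So for a suitable $L=\calO(r/\delta^2)=\calO(c^3)$, the set $\calG$ of all
$\bar b\in B^L$ with $\|g_{\bar b}-g\|_r\leq\delta(\vol S)^{1/r}$ occupies at
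least half of $B^L$.

Let $t\in\IR^N$ be standard Gaussian. With probability at least $1/2$ we have
$|t|\leq2N$. In that case $\calG+(t,\ldots,t)$ lies in the $L$-th power of the
cube of $B$ dilated by $1+1/N$, and occupies at least a fraction $2^{-rL-1}$ of it.
By Fubini's Theorem there is a tuple $\bar w$ for which
\[ T:=\{t:\bar w-(t,\ldots,t)\in\calG\} \]
has Gaussian measure at least $2^{-rL-2}$. For $t\in T$, translation invariance
gives $\|g_{\bar w}-g(\cdot+t)\|_r\leq\delta(\vol S)^{1/r}$.
By H\"older's inequality, all $t,t'\in T$ and all $y$ therefore satisfy
\[ |h(y+t-t')-h(y)|\;\leq\;2\delta(\vol S/\vol A)^{1/r}\;\leq\;4\delta\enspace. \]
Let $\tilde h(y):=\IE\,h\big(y+\sum_{j\leq k}(t_j-t'_j)\big)$, where the
$t_j,t_j'$ are independent Gaussians conditioned to lie in $T$.
Then $|\tilde h-h|\leq4k\delta=1/10$.

\smallskip\noindent\emph{Step 2: The large spectrum is close to a small subspace.}
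Put $\tau(\xi):=\IE\big[e^{\mathrm{i}\langle\xi,t\rangle}\,\big|\,t\in T\big]$ and
$\Sigma:=\{\xi:|\tau(\xi)|\geq1/2\}$.
Suppose that each of $\xi_1,\ldots,\xi_D\in\Sigma$ has distance more than $3$ from
the span of its predecessors, and let
$Y_j:=\cos\big(\langle\xi_j,t\rangle-\arg\tau(\xi_j)\big)$.
Given the projection of an unconditioned $t$ onto that span,
$\langle\xi_j,t\rangle$ is Gaussian with variance more than $9$.
So $Y_j$ has conditional mean at most $e^{-9/2}<1/80$, and the Azuma--Hoeffding
inequality yields $\Pr[\sum_jY_j\geq D/4]\leq e^{-D/40}$.

On $T$, however, $\sum_jY_j\leq D$ has mean at least $D/2$. So the same event has
conditional probability at least $1/3$ there.
Thus $2^{-rL-2}\leq3e^{-D/40}$, which means $D=\calO(c^4)$.
Let $U$ be the span of a maximal such sequence. Every point of $\Sigma$ is within
distance $3$ of $U$.

\smallskip\noindent\emph{Step 3: Conclusion.}
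The function $h$ is the convolution of $1_S$ with the uniform densities on $-A$
and $-B$. By Cauchy--Schwarz and Plancherel,
\[ h(y)=\int\hat h(\xi)e^{\mathrm{i}\langle\xi,y\rangle}d\xi\quad\text{with}\quad
\int|\hat h|\;\leq\;(\vol S/\vol A)^{1/2}\;\leq\;2^{r/2}\enspace. \]
For $\tilde h$, the integrand acquires the factor $|\tau(\xi)|^{2k}$.
Restricting that integral to $\Sigma$ defines a function $h^*$ with
$|h^*-\tilde h|\leq2^{r/2}4^{-k}\leq1/10$. Hence $|h^*-h|\leq1/5$ and
$|h^*|\leq6/5$.

Let $v\perp U$ and $|v|\leq1/10$. Then $|\langle\xi,v\rangle|\leq3/10$ on $\Sigma$,
so $\IR\ni x\mapsto h^*(xv)$ is bounded by $6/5$ and has exponential type at most
$3/10$. Bernstein's inequality bounds its derivative by $9/25$.
We conclude $h(v)\geq h(0)-\frac25-\frac9{25}>0$.
\qed\end{proof}

The next lemma says that if each value of a function is certified by few
measurements, then few measurements suffice to find it.

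\begin{lemma}\label{l:Certificates}
Let $G:\IR^N\to\IR$, $\varepsilon>0$, $0<\eta\leq1$ and $D\geq1$. Suppose:
\begin{enumerate}
\item[i)]
$|G(x)-G(y)|\leq\varepsilon$ whenever $|x|,|y|\leq23$ and $|x-y|\leq\eta$.
\item[ii)]
Each $x$ in the unit ball has a subspace $U_x$ of dimension $\leq D$ such that
$|G(x+v)-G(x)|\leq3\varepsilon$ for all $v\perp U_x$ with $|v|\leq21$.
\end{enumerate}
Then there is $J=\calO\big(D\log(2D/\eta)\big)$ such that, for unknown $x$ in the
unit ball, $G(x)$ can be found within $14\varepsilon$ from at most $2J$ adaptively
chosen projections $P_{U_y}x$, each given up to error $\eta/(42\sqrt J)$.
\end{lemma}
\begin{proof}
Put $\omega:=21/\eta$, let $J$ be least with $4^J>(1+2J\omega^2)^D$, and let
$\delta:=1/(2\omega\sqrt J)$ be the permitted error.
Call a point of the unit ball \emph{consistent} if it matches all answers so far
within $\delta$. In particular $x$ is consistent.
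As long as there are consistent $y,y'$ with $|G(y)-G(y')|>14\varepsilon$, play a
\emph{round}: ask for $P_{U_y}x$ and $P_{U_{y'}}x$.
Afterwards return the value of $G$ at any consistent point.
It remains to show that fewer than $J$ rounds are played.

Let $H_j$ be the identity plus $\omega^2$ times the sum of the $2j$ projections
used in the first $j$ rounds. The norms
$\|\zeta\|_j:=\langle\zeta,H_j^{-1}\zeta\rangle^{1/2}\leq|\zeta|$ decrease with $j$.
Let $d_j$ be the determinant of the quadratic form $\|\cdot\|_j^2$ restricted to
$U_x$, in an orthonormal basis. Then $d_0=1$ and $d_j\geq(1+2j\omega^2)^{-D}$.
By the choice of $J$, it suffices to prove $d_{j+1}\leq d_j/4$ for every round
$j+1\leq J$.

One of the two points of that round, say $y$, satisfies $|G(x)-G(y)|>7\varepsilon$.
Then $x-y$ is not of the form $v_1+v_2+e$ with $v_1\perp U_x$, $v_2\perp U_y$,
$|v_1|,|v_2|\leq21$ and $|e|\leq\eta$. Indeed, otherwise (i) would apply to
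$x-v_1$ and $y+v_2$, and (ii) would give $|G(x)-G(y)|\leq7\varepsilon$.
Separating $x-y$ from this compact convex set yields $\zeta\in\IR^N$ with
\[ 21\,|\zeta-\zeta_x|+21\,|\zeta-\zeta_y|+\eta\,|\zeta|\;<\;
\langle\zeta,x-y\rangle\;=\;1\enspace, \]
where $\zeta_x:=P_{U_x}\zeta$ and $\zeta_y:=P_{U_y}\zeta$.
Both $x$ and $y$ are consistent with the first $j$ rounds, so
$\langle x-y,H_j(x-y)\rangle\leq4+8j\omega^2\delta^2<9$.
Cauchy--Schwarz gives $\|\zeta\|_j\geq1/3$, and hence $\|\zeta_x\|_j\geq6/21$.

On the other hand $H_{j+1}\succeq\mathrm{Id}+\omega^2P_{U_y}$ gives
$\|\zeta_y\|_{j+1}\leq|\zeta|/\omega\leq1/21$, and hence
$\|\zeta_x\|_{j+1}\leq3/21$.
So on $U_x$, all eigenvalues of $\|\cdot\|_{j+1}^2$ relative to $\|\cdot\|_j^2$ are
at most $1$, and one of them is at most $1/4$.
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem for Oracle Arguments and its Consequences}
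\label{s:Main}

\begin{theorem}[Main Theorem]\label{t:Main}
Let $E$ be $\calC^s([0;1]^d)$, or $W^{s,p}([0;1]^d)$ with $sp>d$, and let $\Delta$
be its sampling representation.
\begin{enumerate}
\item[a)]
A functional or stable problem that is feasible for \emph{some} arithmetic
representation of $E$ is $\Delta$-feasible.
\item[b)]
A $\Delta$-feasible problem is feasible for \emph{every} arithmetically admissible
representation. Hence all arithmetically admissible representations have the same
feasible functionals and the same feasible stable problems.
\item[c)]
An operator $T:E\to E$ that is feasible for some arithmetically admissible
representation is feasible for $\Delta$.
\end{enumerate}
\end{theorem}
Multiplication cannot be dropped from a): adding the integral to the samples gives
an additive representation by Example~\ref{x:Standard}a).
Nor can the fixed oracle be dropped, since one may append the same undecidable set
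to all names.

\begin{theorem}\label{t:Subcritical}
Let $\Xi$ be an arithmetic representation of a function space $E$, and let $F$ be a
$\Xi$-feasible functional. Then $F(\cdot,u)$ is constant in each of the following
cases:
\begin{enumerate}
\item[a)] $E=W^{s,p}([0;1]^d)$ with $sp<d$.
\item[b)] $F(\cdot,u)$ is continuous in the norm of some $L^r\supseteq E$ with $r<\infty$.
\end{enumerate}
\end{theorem}
On subcritical spaces one must therefore give up multiplication.
The next theorem describes what can be achieved with addition alone.

\begin{theorem}\label{t:Linear}
To every additive representation $\Xi$ of a graded space there is a measurement
system $\Lambda$ such that every $\Xi$-feasible functional is
$\Delta_\Lambda$-feasible.
Hence a functional is feasible for some additive representation ~iff~ it is feasible
for some $\Delta_\Lambda$.
\end{theorem}

\begin{corollary}\label{c:Lower}
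\begin{enumerate}
\item[a)]
No arithmetic representation of a function space makes the integral, or any
single Fourier coefficient, feasible.
\item[b)]
No additive representation of $\calC(\Omega)$ makes the maximum feasible.
\item[c)]
For $f\in\calC([0;1]^3)$ let $T_f$ be the self-map of the unit square obtained by
truncating $x\mapsto\big(f(x,0),f(x,1)\big)$ to $[0;1]^2$.
No arithmetic representation makes it feasible to find a dyadic $x$ with
$\|T_f(x)-x\|_\infty\leq2^{-n}$.
\end{enumerate}
\end{corollary}

\subsection{Proofs}

Polynomials may now depend on the space, the representation and the problem.
Theorems~\ref{t:Main} and~\ref{t:Subcritical} both rest on the following statement.

\begin{proposition}\label{p:Sampling}
Let $\Xi$ be an arithmetic representation of a function space and $R$ a
$\Xi$-feasible problem. Fix $m,k,n\in\IN$, $u\in\Str$ and a prime $q\geq5$.
For $z\in Z_q^{I_m}$ put $f_z:=2^k\sum_iz_iB_i$.
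There is a decision tree which reads $\poly(m+k+|u|+n)$ coordinates of $z$ and
returns an element of $R(f_z,u,n)$ of length $\poly(m+k+|u|+n)$.
\end{proposition}
\begin{proof}
Player $j\in\{1,\ldots,10\}$ holds $w^j\in(\IF_q^4)^{I_m}$. Let $w:=\sum_jw^j$.
We express $2^k\sum_i\Gamma(w_i)B_i$ by a term whose shape depends only on $s$ and $d$.

By the addition formula for the sine, there are functions
$\gamma_{\nu,j}:\IF_q^4\to[-1;1]$ with
\[ \Gamma(w_i)\;=\;\sum_{\nu=1}^{2^{19}}\;\prod_{j=1}^{10}\gamma_{\nu,j}(w^j_i)\enspace. \]
Partition $I_m$ into the $(2s+4)^d$ (possibly empty) residue classes $\kappa$ modulo
$2s+4$. Let $\psi_i$ be the sum of all $B_{i'}$ with $\|i'-i\|_\infty\leq s+1$.
By Fact~\ref{f:Splines}a), $\psi_i=1$ wherever $B_i\neq0$.
Distinct $\psi_i$ from one class are sums over disjoint sets of indices.
Therefore $\psi_iB_i=B_i$, and $\psi_{i'}B_i=0$ for distinct $i,i'\in\kappa$. Put
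\[ g_{\kappa,\nu,j}:=\rho\sum_{i\in\kappa}\gamma_{\nu,j}(w_i^j)\,\psi_i,\qquad
h_\kappa:=2^k\rho^{-10}\sum_{i\in\kappa}B_i\enspace, \]
where $\rho=2^{-sm-\calO(1)}$ is chosen by Fact~\ref{f:Splines}b) so that
$\|g_{\kappa,\nu,j}\|_{\calC^s}\leq1$. Then
\begin{equation}\label{e:Term}
\sum_{\kappa,\nu}g_{\kappa,\nu,1}\cdot\Big(g_{\kappa,\nu,2}\cdots
\big(g_{\kappa,\nu,10}\cdot h_\kappa\big)\cdots\Big)
\;=\;2^k\sum_i\Gamma(w_i)B_i\enspace.
\end{equation}

All $g_{\kappa,\nu,j}$ and $h_\kappa$ lie in $E_m$ and have norm $2^{\calO(m+k+1)}$,
both in $E$ and in $\calC^s$. By Observation~\ref{o:Rate}a) they have short names of
size at most $t\mapsto\poly(m+k+t)$. Fix one such name for each function that can
occur. Player $j$ knows the names of the $g_{\kappa,\nu,j}$, and everybody knows
those of the $h_\kappa$ as well as all fixed oracles.

Compose the machines for addition and multiplication according to (\ref{e:Term}),
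and then the machine for $R$. The result is one feasible machine.
On our names and input $(u,1^n)$ it runs in time $\poly(m+k+|u|+n)$.
All players simulate it, and each query to a name is answered on the board by a
player who knows that name. This is a protocol of cost $\poly(m+k+|u|+n)$.
Its transcript determines an element of $R\big(2^k\sum_i\Gamma(w_i)B_i,u,n\big)$.

Apply Theorem~\ref{t:Lift} and then Lemma~\ref{l:Stifling}. The resulting tree finds
the transcript of an input whose sum $w$ satisfies $\Gamma(w_i)=z_i$ for all $i$.
This transcript determines an element of $R(f_z,u,n)$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Main}]
\begin{enumerate}
\item[a)]
By Lemma~\ref{l:Modulus} it suffices to treat a stable problem $R$, with $P$ as in
Definition~\ref{d:Graded}c). We are given $(u,1^n)$ and a $\Delta$-name of $f$,
whose size $\mu$ is a rate of $f$. Compute
\[ n':=P(\mu^+,|u|+n)\qquad\text{and}\qquad m:=\mu^+(n')\enspace. \]
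By Fact~\ref{f:Splines}d) there is $k=\mu(0)+\calO(1)$ with
$|\pi_{m,i}(f)|\leq2^{k-1}$ for all $i$. Let $q$ be the least prime above
$2^{k+(s+1)m+C}$, for a sufficiently large constant $C$.

Run the tree of Proposition~\ref{p:Sampling} for $m,k,q,u$ and $n+1$.
When it asks for $z_i$, approximate $2^{-k}\pi_{m,i}(f)$ within $1/q$ from boundedly
many samples, and round to a nearest element of $Z_q$.
For the given name, this rule defines $z_i$ for all $i$, whether asked for or not, and
$|z_i-2^{-k}\pi_{m,i}(f)|\leq6/q$.
By Fact~\ref{f:Splines}b) and the choice of $q$, $\|f_z-\Pi_mf\|\leq2^{-m}$.
By Observation~\ref{o:Rate}b), $f$ and $f_z$ have rate $\mu^+$ and distance at most
$2^{-n'}$. Hence the answer of the tree lies in
$R(f_z,u,n+1)\subseteq R(f,u,n)$.

The primes, the functionals $\pi_{m,i}$, the rounding maps and the trees are all
indexed by finite data, and we store them in the fixed oracle.
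For a tree, the oracle provides the next query or the output, given the parameters and
the previous answers. All these strings have length $\poly(m+k+|u|+n)$, so the machine
is feasible.
\item[b)]
From a $\Xi$-name $\varphi$ of $f$, evaluation provides samples and Condition~(i)
provides the rate $P(|\varphi|,\cdot)$. After padding, this is a feasible translation
into a $\Delta$-name.
\item[c)]
The functional $(f,u)\mapsto(Tf)(u)$ is $\Xi$-feasible, hence $\Delta$-feasible by a).
If $f$ has rate $\mu$, then the machine for $T$ maps a short $\Xi$-name of $f$ to a name
of size second-order polynomial in $\mu$. By Condition~(i), $Tf$ has a rate which is
second-order polynomial in $\mu$. Pad the samples accordingly.
\qed\end{enumerate}
\end{proof}

\begin{proof}[Theorem~\ref{t:Subcritical}]
Fix $u$ and omit it. Let $\|\cdot\|'$ be the norm of $E$ in case a), and that of $L^r$ in
case b). Then $F$ is continuous for $\|\cdot\|'$; in case a) this is
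Lemma~\ref{l:Modulus}. By Fact~\ref{f:Splines}a+b), the B-splines of level $m$ satisfy
$\|B_i\|'\leq C2^{-\theta m}$, where $\theta>0$ equals $d/p-s$ or $d/r$, respectively.

Let $f,g\in E_{m_0}$ and $n\in\IN$. By Fact~\ref{f:Splines}b) there is $k$ such that the
B-spline coefficients of $f$ and $g$ are bounded by $2^{k-1}$ at \emph{all} levels
$m\geq m_0$. For each such $m$, a sufficiently large prime $q$ provides
$x,y\in Z_q^{I_m}$ with $\|f_x-f\|'\leq2^{-m}$ and $\|f_y-g\|'\leq2^{-m}$.

Run the tree of Proposition~\ref{p:Sampling} on $x$. Let $z$ agree with $x$ on the
coordinates read, and with $y$ elsewhere. The tree gives the same answer on $x$ and $z$,
so $|F(f_x)-F(f_z)|\leq2^{1-n}$. But
\[ \|f_z-f_y\|'\;\leq\;\poly(m+k+|u|+n)\cdot2^{k+1}\cdot C2^{-\theta m}
\;\longrightarrow\;0\qquad(m\to\infty)\enspace. \]
Thus $f_x\to f$ and $f_z\to g$, which gives $|F(f)-F(g)|\leq2^{1-n}$.
Since $n$ was arbitrary, $F$ is constant on the dense set $\bigcup_mE_m$, and hence on $E$.
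\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Linear}]
The second claim follows from the first and Example~\ref{x:Standard}a).
By Auerbach's Lemma, $E_m$ has a basis of unit vectors whose coordinate functionals have
norm $1$. It identifies $E_m$ with $\IR^N$, where $N=N_m$, in such a way that $\|\cdot\|$ and
$|\cdot|$ differ by a factor of at most $\sqrt N$.

\smallskip\noindent\emph{Construction of $\Lambda$.}
Consider the cubes $Q_A:=[-420N^3;420N^3]^N$ and $Q_B:=[-420N^2;420N^2]^N$, which are those of
Lemma~\ref{l:Bogolyubov} scaled by $210$.
For all $m,k$ and $x\in Q_A$, fix a short $\Xi$-name $\varphi_x$ of $2^kx\in E_m$.
By Observation~\ref{o:Rate}a) its size is at most $t\mapsto\poly(m+k+t)$.
For $j\in\IN$, divide both cubes into closed cells of side $2^{-j}$.

A \emph{record} $\beta$ consists of four finite lists of query/answer pairs.
Let $A_\beta$ be the union of the cells of $Q_A$ whose centre $a$ is such that $\varphi_a$
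agrees with the first list and $\varphi_{-a}$ with the second.
Define $B_\beta\subseteq Q_B$ in the same way from the other two lists.
If both sets are non-empty, let $U(m,k,j,\beta)$ be a subspace $U$ of least dimension such
that
\begin{equation}\label{e:Section}
\{v\perp U:|v|\leq21\}\;\subseteq\;A_\beta+B_\beta-A_\beta-B_\beta\enspace,
\end{equation}
and fix an orthonormal basis $e_1,e_2,\ldots$ of it. (The choice $U=\IR^N$ always satisfies
(\ref{e:Section}).) Let $\Lambda$ consist of the functionals
$f\mapsto\langle e_i,\Pi_mf\rangle$, indexed by $(1^m,1^k,1^j,\beta,i)$, and of the coordinates
of $\Pi_mf$, indexed by $(1^m,i)$. Here $i$ is written in binary, and unused indices receive the
zero functional. The norms are at most $K\sqrt N$, so $\Lambda$ is a measurement system.

\smallskip\noindent\emph{Parameters.}
Let $F$ be $\Xi$-feasible. We are given $(u,1^n)$ and a $\Delta_\Lambda$-name of $f$, of size
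$\mu$. Put $\varepsilon:=2^{-n-4}$. Lemma~\ref{l:Modulus} and Observation~\ref{o:Rate}b)
provide $m$ with $|F(f,u)-F(\Pi_mf,u)|\leq\varepsilon$. Choose $k$ with
$2^k\geq K\sqrt N2^{\mu(0)}$, so that $2^{-k}\Pi_mf$ lies in the Euclidean unit ball.
Both $m$ and $k$ can be taken second-order polynomial in $\mu$ and $|u|+n$.

Let $G(x):=F(2^kx,u)$ on $\IR^N$, and abbreviate $M:=m+k+|u|+n$.
By Lemma~\ref{l:Modulus} and Observation~\ref{o:Rate}a), $G$ satisfies
Lemma~\ref{l:Certificates}(i) with $\eta=2^{-\poly(M)}$.
Choose $j=\poly(M)$ such that each cell lies within distance $\eta/4$ of its centre.

\smallskip\noindent\emph{Certificates.}
Since $\Xi$ is additive, some feasible machine $\Machine$ approximates
$F(f_0+\cdots+f_4,u)$ from names of the five summands. We run it with error bound
$\varepsilon$. Fix $x$ in the unit ball. For each pair of centres $a\in Q_A$ and $b\in Q_B$,
consider the run on
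\[ (\varphi_x,\;\varphi_a,\;\varphi_{-a},\;\varphi_b,\;\varphi_{-b}) \]
and the record of its queries to the last four names.
These records have length less than some $c=\poly(M)$.
Hence one record $\beta$ arises for at least a fraction $2^{-c}$ of all pairs $(a,b)$, and
$A_\beta,B_\beta$ occupy at least that fraction of their cubes.
By Lemma~\ref{l:Bogolyubov}, $U_x:=U(m,k,j,\beta)$ has dimension $\calO(c^4)$.

Now let $a,a'$ be centres of cells of $A_\beta$, and $b,b'$ centres of cells of $B_\beta$.
On $(\varphi_x,\varphi_a,\varphi_{-a'},\varphi_b,\varphi_{-b'})$, the machine $\Machine$ receives
the same answers as in a run that produced $\beta$, and so returns the same output. Thus
\[ |G(x+a-a'+b-b')-G(x)|\;\leq\;2\varepsilon\enspace. \]
By (\ref{e:Section}), each $v\perp U_x$ with $|v|\leq21$ is within $\eta$ of some such
$a-a'+b-b'$. This establishes Lemma~\ref{l:Certificates}(ii).

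\smallskip\noindent\emph{The algorithm.}
Apply Lemma~\ref{l:Certificates} to the point $2^{-k}\Pi_mf$.
It asks for $\poly(M)$ projections. Each is obtained from $\poly(M)$ queries of length
$\poly(M)$ to the given $\Delta_\Lambda$-name. From the parameters and the previous answers, the
fixed oracle supplies the indices of the next queries, and finally the result rounded to within
$\varepsilon$. The result has length $\poly(M)$, because $\Machine$ can approximate $G$ on the
unit ball in that time. The total error is at most
$14\varepsilon+\varepsilon+\varepsilon=2^{-n}$.
\qed\end{proof}

\begin{proof}[Corollary~\ref{c:Lower}]
\begin{enumerate}
\item[a)]
These functionals are non-constant and $L^1$-continuous, so Theorem~\ref{t:Subcritical}b) applies.
\item[b)]
By Theorem~\ref{t:Linear} it suffices to consider $\Delta_\Lambda$.
Run the machine with $n=2$ on a name of the zero function that answers every query with $0$ and
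has size $t\mapsto m+\poly(t)$. It makes $\poly(m)$ queries, which for large $m$ is less than
$N_m$. So the queried functionals all vanish at some $g\in E_m$ with $\|g\|_\infty=\max g=1$.
This $g$ has a name of the same size which gives the same answers, a contradiction.
\item[c)]
By Brouwer's Theorem this is a problem in the sense of Definition~\ref{d:Model}, and it is stable.
Every Lipschitz self-map of the square equals $T_f$ for a Lipschitz $f$.
So Theorem~\ref{t:Main}a) would yield approximate fixed points, for any fixed Lipschitz constant,
from $\poly(n)$ function values. This contradicts the exponential lower bound of Hirsch,
Papadimitriou and Vavasis \cite{HPV89}.
\qed\end{enumerate}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Perspective}
\label{s:Conclusion}

Relative to oracles, the topology of a space determines what is computable \cite{KW85}, and its
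metric determines the cost of computing on streams \cite{KLSZ18,LZ25}.
For function spaces under random access, we have shown that the algebraic operations take over this
role. Above the Sobolev embedding threshold they single out one class of polynomial-time
functionals, which sampling attains. Below it, no encoding serves all purposes of numerical analysis.
What remains there is the choice of a family of linear measurements, and by Theorem~\ref{t:Linear}
no nonlinear encoding compatible with addition improves on all such choices.

Our results concern deterministic algorithms and problems defined on the whole space, and they do not
preserve the degrees of the polynomials. The following cases are not settled here.

\begin{myquestion}
\begin{enumerate}
\item[a)]
Does Theorem~\ref{t:Linear} extend from functionals to stable search problems?
This calls for a version of Theorem~\ref{t:Lift} over $\IR$.
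\item[b)]
Which functionals can be feasible under an arithmetic representation in the critical case $sp=d$?
Proposition~\ref{p:Sampling} and Theorem~\ref{t:Subcritical}b) apply, but give no classification.
\item[c)]
For which compact metric spaces $X$ does Theorem~\ref{t:Main} hold on $\calC(X)$?
Equation~(\ref{e:Term}) uses a partition of unity with boundedly many classes of disjoint supports.
\item[d)]
Which functionals on $\calC[0;1]$ are feasible for some representation that supports composition of
functions in place of arithmetic?
\end{enumerate}
\end{myquestion}

\begin{thebibliography}{KMRZ12}

\bibitem[AF03]{AF03}
R.A.~Adams, J.J.F.~Fournier: \emph{Sobolev Spaces}, 2nd ed. Academic Press (2003).

\bibitem[BK23]{BK23}
P.~Beame, S.~Koroth: On disperser/lifting properties of the index and inner-product functions.
\emph{Proc. ITCS} (2023).

\bibitem[BrS08]{BrS08}
S.C.~Brenner, L.R.~Scott: \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed.
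Springer (2008).

\bibitem[BS23]{BS23}
T.F.~Bloom, O.~Sisask: The Kelley--Meka bounds for sets free of three-term arithmetic progressions.
arXiv:2302.07211.

\bibitem[BSZ26]{BSZ26}
A.~Bacho, S.~Selivanova, M.~Ziegler: Complexity theory for integrable functions. arXiv:2601.17078.

\bibitem[Cha02]{Cha02}
M.-C.~Chang: A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} 113 (2002).

\bibitem[CMSS23]{CMSS23}
A.~Chattopadhyay, N.S.~Mande, S.~Sanyal, S.~Sherif: Lifting to parity decision trees via stifling.
\emph{Proc. ITCS} (2023).

\bibitem[CS10]{CS10}
E.~Croot, O.~Sisask: A probabilistic technique for finding almost-periods of convolutions.
\emph{Geom. Funct. Anal.} 20 (2010).

\bibitem[FGH14]{FGH14}
H.~F\'er\'ee, W.~Gomaa, M.~Hoyrup: Analytical properties of resource-bounded real functionals.
\emph{J. Complexity} 30 (2014).

\bibitem[GPW18]{GPW18}
M.~G\"o\"os, T.~Pitassi, T.~Watson: Deterministic communication vs.\ partition number.
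\emph{SIAM J. Comput.} 47 (2018).

\bibitem[Her99]{Her99}
P.~Hertling: A real number structure that is effectively categorical. \emph{Math. Log. Q.} 45 (1999).

\bibitem[HHL18]{HHL18}
H.~Hatami, K.~Hosseini, S.~Lovett: Structure of protocols for XOR functions.
\emph{SIAM J. Comput.} 47 (2018).

\bibitem[HPV89]{HPV89}
M.D.~Hirsch, C.H.~Papadimitriou, S.A.~Vavasis: Exponential lower bounds for finding Brouwer fixed points.
\emph{J. Complexity} 5 (1989).

\bibitem[KC12]{KC12}
A.~Kawamura, S.~Cook: Complexity theory for operators in analysis.
\emph{ACM Trans. Comput. Theory} 4 (2012).

\bibitem[KLSZ18]{KLSZ18}
A.~Kawamura, D.~Lim, S.~Selivanova, M.~Ziegler: Representation theory of compact metric spaces and
computational complexity of continuous data. arXiv:1809.08695.

\bibitem[KM23]{KM23}
Z.~Kelley, R.~Meka: Strong bounds for 3-progressions. \emph{Proc. FOCS} (2023); arXiv:2302.05537.

\bibitem[KMRZ12]{KMRZ12}
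A.~Kawamura, N.Th.~M\"uller, C.~R\"osnick, M.~Ziegler: Parameterized uniform complexity in numerics:
from smooth to analytic, from NP-hard to polytime. arXiv:1211.4974.

\bibitem[KN21]{KN21}
M.~Kone\v{c}n\'y, E.~Neumann: Representations and evaluation strategies for feasibly approximable functions.
\emph{Computability} 10 (2021); arXiv:1710.03702.

\bibitem[KP14]{KP14}
A.~Kawamura, A.~Pauly: Function spaces for second-order polynomial time. arXiv:1401.2861.

\bibitem[KSZ16]{KSZ16}
A.~Kawamura, F.~Steinberg, M.~Ziegler: Complexity theory of (functions on) compact metric spaces.
\emph{Proc. LICS} (2016).

\bibitem[KW85]{KW85}
C.~Kreitz, K.~Weihrauch: Theory of representations. \emph{Theoret. Comput. Sci.} 38 (1985).

\bibitem[LNW14]{LNW14}
Y.~Li, H.L.~Nguyen, D.P.~Woodruff: Turnstile streaming algorithms might as well be linear sketches.
\emph{Proc. STOC} (2014).

\bibitem[LZ25]{LZ25}
D.~Lim, M.~Ziegler: Quantitative coding and complexity theory of continuous data.
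\emph{J. ACM} (2025); arXiv:2002.04005.

\bibitem[PR89]{PR89}
M.B.~Pour-El, J.I.~Richards: \emph{Computability in Analysis and Physics}. Springer (1989).

\bibitem[PS23]{PS23}
V.V.~Podolskii, D.~Sluch: One-way communication complexity of partial XOR functions. arXiv:2310.20606.

\bibitem[RM99]{RM99}
R.~Raz, P.~McKenzie: Separation of the monotone NC hierarchy. \emph{Combinatorica} 19 (1999).

\bibitem[San12]{San12}
T.~Sanders: On the Bogolyubov--Ruzsa lemma. \emph{Anal. PDE} 5 (2012).

\bibitem[Sch07]{Sch07}
L.L.~Schumaker: \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press (2007).

\bibitem[SS17]{SS17}
M.~Schr\"oder, F.~Steinberg: Bounded time computation on metric spaces and Banach spaces.
\emph{Proc. LICS} (2017); arXiv:1701.02274.

\bibitem[Ste17]{Ste17}
F.~Steinberg: Complexity theory for spaces of integrable functions.
\emph{Log. Methods Comput. Sci.} 13 (2017); arXiv:1612.06419.

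\bibitem[TWW88]{TWW88}
J.F.~Traub, G.W.~Wasilkowski, H.~Wo\'zniakowski: \emph{Information-Based Complexity}. Academic Press (1988).

\bibitem[Yao15]{Yao15}
P.~Yao: Parity decision tree complexity and 4-party communication complexity of XOR-functions are
polynomially equivalent. arXiv:1506.02936.

\bibitem[ZS10]{ZS10}
Z.~Zhang, Y.~Shi: On the parity complexity measures of Boolean functions. arXiv:1004.0436.

\end{thebibliography}
\end{document}
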